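# Model-free control of diffusions at arbitrary discount rates: sharp learning rates using pathwise test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal learning rate for a drift-controlled diffusion with unknown coefficients, given $n$ off-policy episodes and a finite class of candidate value functions. We assume neither Bellman completeness, nor convexity of the class, nor concentrability. The minimax rate is $n^{-1/\max(2,p_\star)+o(1)}$, where $p_\star$ is an explicit function of the discount rate $\beta$, the episode length and the strength $L$ of the control. The bounds are uniform in the time step and have no explicit dependence on the dimension. For episodes of mean length $1/\beta$, the rate $n^{-1/2}$ of supervised learning is attained if $\beta>L^2$ and is impossible if $\beta<L^2$. A logarithmic Sobolev inequality restores this rate, up to an iterated logarithm, for every $\beta>0$. A Poincaré inequality does not.

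**Keywords:** Bellman equation; controlled diffusions; hypercontractivity; minimax rates; offline reinforcement learning; value function approximation.

## 1. Introduction

### 1.1. Setting

Fix a time step $\eta\in(0,1]$ and a discount rate $\beta>0$, and put $\gamma:=e^{-\beta\eta}$. At each time $k\eta$ a controller picks an action $a$ in a Borel set $\mathcal A$. Until the next decision, the state in $\mathbb R^d$ follows
$$dX_t=b(X_t,a)\,dt+\sigma(X_t)\,dW_t. \tag{1.1}$$
Let $P_a(x,\cdot)$ be the law reached from $x$ after time $\eta$. We write $X_k,A_k,R_k$ for the state, action and reward at step $k$. Given $(X_k,A_k)$, the pair $(R_k,X_{k+1})$ is independent of the past, and $R_k$ has mean $\eta\,r(X_k,A_k)$. For a policy $\pi$ and an initial law $\rho_0$, set
$$V^\pi(x):=\mathbb E^\pi_x\sum_{k\ge0}\gamma^k\eta\, r(X_k,A_k),\qquad J(\pi):=\int V^\pi d\rho_0 .$$
The suprema over all policies are denoted by $V^*$ and $J^*$.

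The learner does not know $b,\sigma,r$ or $\rho_0$. It observes $n$ independent episodes, started from $\rho_0$ and driven by a known behaviour policy $\mu(da|x)$. An episode consists of the transitions $(X_k,A_k,R_k,X_{k+1})$ for $0\le k<\tau$. Its length $\tau$ is independent of the chain, with
$$\mathbb P(\tau>k)=\lambda^k,\qquad \lambda:=e^{-\kappa\eta},\qquad 0<\kappa\le\beta .$$
Up to one transition, the case $\kappa=\beta$ is the observation model of [13].

The learner also has a class $\mathcal F$ of *candidates* $f=(v,q)$, each standing for the $Q$-function $v(x)+\eta q(x,a)$, as in [1, 9, 17]. We require that $q\le0$ and that $q(x,\pi_f(x))=0$ for some Borel policy $\pi_f$. The Bellman residual per unit time is
$$e_f(x,a):=\frac{v(x)-\gamma P_av(x)}{\eta}+q(x,a)-r(x,a),\qquad \bar e_f(x):=\sup_a|e_f(x,a)| . \tag{1.2}$$
It vanishes at the optimal pair. The problem is *realizable* when this pair belongs to $\mathcal F$. With $\rho$ the occupancy measure of the data, we measure the quality of $f$ by
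$$\mathcal L(f):=J^*-J(\pi_f)+\|v-V^*\|_{L^2(\rho)} . \tag{1.3}$$

We ask whether the noise in (1.1) is enough to make this problem as easy as supervised learning and, if it is not, what the best possible rate is.

### 1.2. Contributions

For general Markov decision processes, realizability does not suffice for efficient offline learning, even with good coverage [5]; see [10] for trajectory data. The tournament of Xie and Jiang [19] needs only realizability of the class. However, it requires the transition densities to be bounded relative to the data law, and its guarantee degenerates as $\eta\to0$.

For diffusions, ellipticity was exploited for policy evaluation in [12, 14]. The closest work to ours is that of Mou [13], who treats control. For closed convex classes, under ellipticity and further conditions, he proves that the Bellman operator is monotone in $H^1(\rho)$. He deduces oracle inequalities with regression rates, up to a discretization term of order $\eta^{1/2}$. Local guarantees for linear features are given in [20], and a model-based online method is analysed in [3]. To our knowledge, the exact range in which regression rates hold was unknown, and so was the optimal rate outside this range.

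We answer both questions. Let $L$ bound the difference between the drifts of two actions, measured in units of $\sigma$. Let $p_\star$ be the unique solution in $(1,\infty)$ of
$$\frac{\kappa}{p}+\frac{L^2}{2(p-1)}=\beta . \tag{1.4}$$
In the realizable case our results are as follows.

1. For every $\beta>0$, and every $p\ge2$ with $p>p_\star$, one can achieve $\mathcal L\le C(\log|\mathcal F|/n)^{1/p}$. The constant does not depend on $\eta$, and there is no discretization term (Theorem 3.2(a)).
2. The exponent $\max(2,p_\star)$ is optimal, already for smooth one-dimensional models with two actions and $|\mathcal F|=2$ (Theorem 3.4). For $\kappa=\beta$, one has $p_\star>2$ exactly when $\beta<L^2$. So ellipticity and smoothness alone do not give regression rates.
3. If the behaviour chain is hyperbounded, the rate $n^{-1/2}$ holds for every $\beta>0$, up to a factor $\sqrt{\log\log n}$ (Theorem 3.2(b)). A logarithmic Sobolev inequality is sufficient for this (Proposition 1.1), whereas a Poincaré inequality is not (Theorem 3.4(ii)).

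Section 2 contains the stability estimates. For each pair of candidates we construct a test process that detects their difference in every admissible model. It has two components. A power of the difference of the values exploits a contraction in $L^p$. A path-dependent weight, built from the accumulated difference of the advantages, controls the regret at the same rate. Section 3 combines these tests in a tournament and proves the upper and lower bounds.

Several ingredients have precedents. Testing temporal differences against auxiliary functions is done in [9, 21]. Pairwise comparison goes back to [19], and a penalized tournament close in form to ours is used for off-policy evaluation in [18]. Error bounds in $L^p$ for dynamic programming are studied in [15]. Proposition 2.6 is a tested, discrete-time analogue of the $L^p$ estimates for backward SDEs in [4]. The centred likelihood ratio in Lemma 2.1(ii) is used in the same way as the Malliavin weights of [6], where summing over the whole horizon also keeps inverse powers of the time step out of the estimates. The truncation in Section 2.4 follows Stampacchia [16].

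Our results are statistical. The estimator compares all pairs of candidates, and misspecification is measured by the residual (1.2). The method of [13] is computationally efficient and measures misspecification in a weaker Sobolev norm. We do not supersede it in these two respects.

### 1.3. Notation used throughout the paper

- The behaviour chain is defined for all $k\ge0$. Its expectation is $\mathbb E$, and $\mathbb E_k$ conditions on the history up to and including $X_k$. Its kernel is $\bar P(x,\cdot):=\int P_a(x,\cdot)\mu(da|x)$.
- For a process $Y$, we set $\langle Y\rangle:=(1-\lambda)\sum_{k\ge0}\lambda^k\mathbb E Y_k$. For a function $y$, we write $y_k:=y(X_k)$. The occupancy measure is defined by $\int y\,d\rho=\langle y\rangle$, and $\|\cdot\|_\alpha$ is the norm of $L^\alpha(\rho)$.
- For $\alpha>1$, $\ell(\alpha):=L^2/(2(\alpha-1))$. Outside Section 3.4, $p$ is fixed with $p\ge2$ and $p>p_\star$, and $p':=p/(p-1)$. Thus $\omega:=p(\beta-\ell(p))-\kappa>0$, and
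$$\gamma\, e^{\ell(p)\eta}=\lambda^{1/p}e^{-\omega\eta/p}. \tag{1.5}$$
- Positive constants $c,C,c_1,\dots$ depend only on $\beta,\kappa,L,B,K_\mu,p$, and also on $t_0,C_H$ when $(\mathbf A_H)$ is assumed. In particular $1-\gamma$, $1-\lambda$ and $\lambda^{-1}-1$ lie between $c\eta$ and $C\eta$.
- We set $\operatorname{sgn}(0):=1$. Suprema over actions or policies are integrated with respect to completed measures.

### 1.4. Assumptions

#### First set of hypotheses

These four conditions are always in force.

$(\mathbf A_X)$ For each $a$ and $x$, equation (1.1) has a non-exploding weak solution, unique in law, and $P_a(x,\cdot)$ is Borel in $(x,a)$. Moreover $b(x,a)-b(x,a')=\sigma(x)\vartheta(x,a,a')$, with $\vartheta$ Borel and $|\vartheta|\le L$.

$(\mathbf A_R)$ $|r|\le1$ and $\mathbb E[R_k^2\,|\,X_k,A_k]\le\eta$.

$(\mathbf A_F)$ The class $\mathcal F$ is finite. For some $B\ge1$, every candidate satisfies, for all $x$ and $a$,
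$$|v|\le B,\qquad |q|\le B,\qquad |P_av-v|\le B\eta,\qquad \int (v(x')-v(x))^2P_a(x,dx')\le B\eta .$$

$(\mathbf A_\mu)$ For each ordered pair $f=(v,q)$, $f'=(v',q')$, the learner knows two Borel probability densities $g^\pm(x,\cdot)\le K_\mu$ with respect to $\mu(\cdot|x)$ with the following property. With $s:=q-q'$ and $s^\pm(x):=\int g^\pm(x,a)s(x,a)\,\mu(da|x)$,
$$s^-\le0\le s^+,\qquad \sup_a|s(\cdot,a)|\le K_\mu(s^+-s^-).$$

*Comments.* The structural part of $(\mathbf A_X)$ holds if $\sigma\sigma^\top$ is uniformly elliptic and the drifts of any two actions differ by a bounded amount. It also allows degenerate noise. For bounded coefficients, Itô's formula gives the conditions on $v$ in $(\mathbf A_F)$ whenever $v$ is bounded in $C^2$.

Condition $(\mathbf A_\mu)$ concerns the exploration of actions and says nothing about states. It holds for every class if $\mathcal A$ is finite and $\mu(a|x)\ge1/K_\mu$. Indeed, let $g^+$ and $g^-$ be the normalized indicators of a maximizer and a minimizer of $s(x,\cdot)$, and note that $s(x,\pi_f(x))\ge0\ge s(x,\pi_{f'}(x))$.

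It can also hold for continuous actions. Suppose that $\mathcal A$ is a unit ball, $\mu$ has a density bounded below, and $q=-|a-\pi_f(x)|^2$ with $|\pi_f|\le\frac12$. Then $s$ is affine in $a$. It suffices to let $g^\pm\mu$ be uniform on the balls of radius $\frac14$ centred at $\frac12(\pi_f+\pi_{f'})\pm\frac14\frac{\pi_f-\pi_{f'}}{|\pi_f-\pi_{f'}|}$.

#### Second set of hypotheses: hyperboundedness

The next condition is used only where it is stated.

$(\mathbf A_H)$ There are constants $t_0,C_H\ge1$ and an integer $k_0\ge1$, with $k_0\eta\le t_0$, such that $\|\bar P^{k_0}y\|_2\le C_H\|y\|_{4/3}$ for all $y$.

*Comments.* This condition is a bound at one macroscopic time, and it does not require reversibility. The following criterion is proved in Appendix A.2.

**Proposition 1.1.** *Let $b_0$ be a drift such that $b(x,a)-b_0(x)=\sigma(x)\vartheta_0(x,a)$ with $|\vartheta_0|\le L$. Suppose that the diffusion with coefficients $(b_0,\sigma)$ is well posed, with semigroup $P^0_t$ and invariant law $\nu$. Suppose also that it is hypercontractive: for $1<\alpha<\alpha'$, $P^0_t$ is a contraction from $L^\alpha(\nu)$ to $L^{\alpha'}(\nu)$ whenever $t\ge t(\alpha,\alpha')$. If $c_0^{-1}\nu\le\rho_0\le c_0\nu$, then $(\mathbf A_H)$ holds, with $t_0$ and $C_H$ depending only on $L,\kappa,c_0$ and $t(\cdot,\cdot)$.*

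By Gross's theorem [7], a reversible diffusion that satisfies a logarithmic Sobolev inequality is hypercontractive, and $t(\cdot,\cdot)$ depends only on the constant in that inequality. An example in any dimension is $\sigma=I$ and $b_0=-\nabla U$, where $U$ is a smooth, bounded perturbation of a strongly convex function [2, Chapter 5].

## 2. Stability

### 2.1. Change of measure and summation inequalities

The three lemmas of this subsection are proved in Appendix A.1. A *mixture* is a kernel of the form $\Pi(x,\cdot)=\int P_a(x,\cdot)\,\pi(da|x)$. We put
$$\Gamma(y):=\eta^{-1}\big(\bar Py^2-(\bar Py)^2\big),\qquad \Lambda:=(e^{L^2}-1)^{1/2}.$$

**Lemma 2.1.** *Let $\Pi$ be a mixture, $y$ a bounded function and $\alpha>1$. Then:*

*(i) $|\Pi y|\le e^{\ell(\alpha)\eta}(\bar P|y|^\alpha)^{1/\alpha}$;*

*(ii) $|(\Pi-\bar P)y|\le\Lambda\eta\,\Gamma(y)^{1/2}$;*

*(iii) $\mathbb E_x^\pi Y\le e^{\ell(\alpha)\eta k}(\mathbb E_xY^\alpha)^{1/\alpha}$ for every policy $\pi$ and every $Y=Y(X_0,\dots,X_k)\ge0$.*

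**Lemma 2.2.** *Let $Y\ge0$ be a process independent of $\tau$, with $Y_k:=0$ for $k<0$. Then, for $i\ge0$,*
$$\langle Y_{\cdot+1}\rangle\le\lambda^{-1}\langle Y\rangle,\qquad \langle Y_{\cdot-i}\rangle=\lambda^i\langle Y\rangle,\qquad \mathbb E\Big(\eta\sum_{k<\tau}Y_k\Big)^2\le C\langle Y^2\rangle .$$
*In particular, $\int\bar Py\,d\rho\le\lambda^{-1}\int y\,d\rho$ for every function $y\ge0$.*

**Lemma 2.3.** *For bounded $y\ge0$, let $\mathcal Gy(x):=\sup_\pi\mathbb E^\pi_x\sum_k\gamma^k\eta\,y_k$. Then*
$$\int\mathcal Gy\,d\rho_0+\|\mathcal Gy\|_2\le C\|y\|_p .$$
*Under $(\mathbf A_H)$, the right-hand side can be replaced by $C\|y\|_2$.*

### 2.2. Coercivity along an episode

Call a process $Y$ a *weight* if it is bounded, nonnegative and nondecreasing, and if $Y_k$ is a function of $X_0,\dots,X_k$.

**Lemma 2.4.** *Let $\Pi$ be a mixture and $\mathcal Dy:=\eta^{-1}(y-\gamma\Pi y)$. For every bounded $y$ and every weight $Y$,*
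$$\int|y|^{p-2}y\,\mathcal Dy\,d\rho\ge c\|y\|_p^p, \tag{2.1}$$
$$\langle Y\,y\,\mathcal Dy\rangle\ge\tfrac14e^{-2\beta}\langle Y\Gamma(y)\rangle-C\langle Yy^2\rangle . \tag{2.2}$$

*Proof.* Lemmas 2.1(i) and 2.2, together with (1.5), give $\|\gamma\Pi y\|_p\le e^{-\omega\eta/p}\|y\|_p$. By Hölder's inequality, the left-hand side of (2.1) is at least $\eta^{-1}(1-e^{-\omega\eta/p})\|y\|_p^p$. This proves (2.1).

For (2.2), we have at each point $x$
$$y(y-\gamma\bar Py)=\tfrac12(y^2-\gamma^2\bar Py^2)+\tfrac12\int(\gamma y(x')-y(x))^2\bar P(x,dx')\ge\tfrac12(y^2-\bar Py^2)+\tfrac12\gamma^2\eta\,\Gamma(y).$$
By Lemma 2.1(ii), $\gamma|y\,(\Pi-\bar P)y|\le\frac14\gamma^2\eta\Gamma(y)+\Lambda^2\eta y^2$. Since $Y$ is nondecreasing,
$$\langle Y\bar Py^2\rangle\le\langle(Yy^2)_{\cdot+1}\rangle\le\lambda^{-1}\langle Yy^2\rangle .$$
Combining these three inequalities and dividing by $\eta$ gives (2.2). ∎

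For the rest of Section 2, fix an ordered pair $(f,f')$ and put
$$w:=v-v',\qquad h:=s^+-s^-\in[0,2B].$$
The observable temporal differences are
$$\delta_k(f):=v(X_k)+\eta q(X_k,A_k)-R_k-\gamma v(X_{k+1}),\qquad D_k:=\eta^{-1}\big(\delta_k(f)-\delta_k(f')\big).$$
A *test* is a bounded process $\varphi$ such that $\varphi_k$ is a known function of $(X_0,A_0,\dots,X_k,A_k)$.

Let $I_k^\pm:=g^\pm(X_k,A_k)$, and let $\Pi^\pm$ be the mixtures associated with $g^\pm\mu$. Then
$$\mathbb E_k[I_k^\pm D_k]=\big(s^\pm+\eta^{-1}(w-\gamma\Pi^\pm w)\big)(X_k). \tag{2.3}$$
Define $(I_k,\Pi)$ to be $(I^+_k,\Pi^+)$ at states where $w\ge0$, and $(I^-_k,\Pi^-)$ at all other states. From now on $\mathcal D$ refers to this $\Pi$. Since $s^-\le0\le s^+$, equation (2.3) gives
$$\operatorname{sgn}(w_k)\,\mathbb E_k[I_kD_k]\ge\operatorname{sgn}(w_k)\,\mathcal Dw(X_k). \tag{2.4}$$
The maximization over actions has disappeared from the right-hand side.

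**Lemma 2.5.** *For a weight $Y$, the test $\varphi^Y_k:=Y_k\big[h_k(I_k^+-I_k^-)+8\Lambda^2e^{2\beta}w_kI_k\big]$ satisfies*
$$\langle\varphi^YD\rangle\ge\tfrac12\langle Yh^2\rangle-C\langle Yw^2\rangle .$$

*Proof.* By (2.3) and Lemma 2.1(ii),
$$h_k\,\mathbb E_k[(I_k^+-I_k^-)D_k]\ge h_k^2-2\Lambda h_k\Gamma(w)_k^{1/2}\ge\tfrac12h_k^2-2\Lambda^2\Gamma(w)_k .$$
By (2.4) and (2.2), the second part of the test contributes at least $2\Lambda^2\langle Y\Gamma(w)\rangle-C\langle Yw^2\rangle$. ∎

### 2.3. Stability for arbitrary discount rates

Inequality (2.1) controls $w$ in $L^p$. To bound the regret we also need to control $h$, and an $L^2$ bound on $h$ would lose the optimal exponent. We therefore estimate the $p$th moment of the size of $h$ accumulated along the path.

Put $m:=p/2-1$. With the conventions $0^0=1$ and $G_{-1}=0$, define
$$G_k:=\min\Big(1,\ \eta\sum_{j\le k}h_j^2\Big),\qquad N_k:=|w_k|^p+G_k^mh_k^2 . \tag{2.5}$$

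**Proposition 2.6.** *There are constants $c_1,c_2$ such that the test $\varphi:=c_1\varphi^{G^m}+c_2|w|^{p-2}w\,I$ satisfies*
$$\langle\varphi D\rangle\ge2\langle N\rangle,\qquad \langle\varphi^2\rangle+\langle|\varphi|^{p'}\rangle\le C\langle N\rangle . \tag{2.6}$$
*Moreover, for every policy $\pi$ started from $\rho_0$,*
$$\|w\|_2+\mathbb E^\pi\sum_k\gamma^k\eta\,h_k\le C\langle N\rangle^{1/p}. \tag{2.7}$$

*Proof.* By convexity, $G_k^{m+1}-G_{k-1}^{m+1}\le(m+1)\eta\,G_k^mh_k^2$. By Lemma 2.2, the average $\langle\cdot\rangle$ of the left-hand side is $(1-\lambda)\langle G^{p/2}\rangle$. Hence
$$\langle G^{p/2}\rangle\le C\langle G^mh^2\rangle . \tag{2.8}$$

*Lower bound in (2.6).* Young's inequality gives $G^mw^2\le\varepsilon G^{p/2}+C_\varepsilon|w|^p$. With $\varepsilon$ small, Lemma 2.5 and (2.8) yield
$$\langle\varphi^{G^m}D\rangle\ge\tfrac14\langle G^mh^2\rangle-C\|w\|_p^p .$$
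By (2.4) and (2.1), $\langle|w|^{p-2}wID\rangle\ge c\|w\|_p^p$. It suffices to take $c_1=8$ and $c_2$ large.

*Upper bound in (2.6).* Let $\tilde N:=N+G^{p/2}$. Then $\tilde N\le C$, and $\langle\tilde N\rangle\le C\langle N\rangle$ by (2.8). We have
$$G\le\tilde N^{2/p},\qquad |w|\le\tilde N^{1/p},\qquad G^{m/2}h\le\tilde N^{1/2}.$$
Each of $G^mh$, $G^m|w|$ and $|w|^{p-1}$ is therefore at most $\tilde N^{1/p'}$. So $|\varphi|^{p'}\le C\tilde N$. Since $p'\le2$, also $\varphi^2\le C\tilde N$.

*Proof of (2.7).* Clearly $\|w\|_2\le\|w\|_p\le\langle N\rangle^{1/p}$. Put $t_k:=(k+1)\eta$. As $h\le2B$, we have $\eta\sum_{j\le k}h_j^2\le(1+4B^2t_k)G_k$. The Cauchy–Schwarz inequality then gives $\eta\sum_{j\le k}h_j\le C(1+t_k)G_k^{1/2}$.

Now use the identity $\sum_j\gamma^jh_j=(1-\gamma)\sum_k\gamma^k\sum_{j\le k}h_j$. By Lemma 2.1(iii), (1.5) and Hölder's inequality,
$$\mathbb E^\pi\sum_j\gamma^j\eta h_j\le C\sum_k\eta(1+t_k)e^{-\omega\eta k/p}\big(\lambda^k\mathbb EG_k^{p/2}\big)^{1/p}\le C\langle G^{p/2}\rangle^{1/p}.$$
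We conclude with (2.8). ∎

### 2.4. Stability under hyperboundedness

We now split $w$ at a level $K$ comparable to $\|w\|_2$. The part below $K$ is handled by (2.1), and the truncation keeps the variance of that test of order $\|w\|_2^2$. The part above $K$ lives on a set of small measure, which a hyperbounded chain is unlikely to occupy after time $k_0\eta$.

**Proposition 2.7.** *Assume $(\mathbf A_H)$. Set $N_k:=w_k^2+h_k^2$ and $M:=4C_H^2e^{3L^2t_0}$. For each $K>0$ there is a test $\varphi^K$ such that $\langle(\varphi^K)^2\rangle\le C\langle N\rangle$ and, for every $\varepsilon>0$,*
$$M\|w\|_2\le K\le2M\max(\|w\|_2,\varepsilon)\quad\Longrightarrow\quad\langle\varphi^KD\rangle\ge2\langle N\rangle-C\varepsilon^2 .$$
*Moreover, (2.7) holds with $\langle N\rangle^{1/2}$ in place of $\langle N\rangle^{1/p}$.*

*Proof.* The last claim follows from Lemma 2.3. Define
$$\bar w:=\max(-K,\min(w,K)),\qquad u:=w-\bar w,\qquad \psi:=K^{2-p}|\bar w|^{p-2}\bar w .$$
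Let $\varrho:=e^{3L^2\eta/2}$, and put $u_j:=0$ for $j<0$. We use three tests:
$$\varphi^a_k:=\psi_kI_k,\qquad \varphi^b_k:=u_kI_k,\qquad \varphi^c_k:=Z_k|u_k|^{1/2}\operatorname{sgn}(w_k)I_k,$$
where $Z_k:=\eta\sum_{i=0}^{k_0-1}(\varrho/\lambda)^i|u_{k-i}|^{1/2}$.

We have $|\psi|,|u|\le|w|$. By the Cauchy–Schwarz inequality, $Z_k^2|u_k|\le C\eta\sum_{i<k_0}(u_{k-i}^2+u_k^2)$. By Lemma 2.2, each of the three tests has $\langle\varphi^2\rangle\le C\|w\|_2^2$.

From now on $K$ lies in the stated range. Where $u\ne0$ we have $|\bar w|=K$, so $\operatorname{sgn}(w)\mathcal D\bar w\ge0$. Thus
$$\operatorname{sgn}(w)\,\mathcal Dw\ge\operatorname{sgn}(w)\,\mathcal Du\qquad\text{on }\{u\ne0\}. \tag{2.9}$$

*The part above $K$.* Apply (2.4), (2.9) and Lemma 2.1(i) with $\alpha=3/2$. Then use the inequality $xy\le\frac13x^3+\frac23y^{3/2}$ for $x,y\ge0$. This gives
$$\eta\,\mathbb E_k[\varphi^c_kD_k]\ge\tfrac23Z_k\big(|u_k|^{3/2}-\varrho\,\mathbb E_k|u_{k+1}|^{3/2}\big).$$
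Average over $k$ and put $j=k-i$. Since $\lambda^k(\varrho/\lambda)^i=\lambda^j\varrho^i$, the sum over $i$ telescopes:
$$\langle\varphi^cD\rangle\ge\tfrac23\Big(\|u\|_2^2-\varrho^{k_0}\int|u|^{1/2}\,\bar P^{k_0}|u|^{3/2}\,d\rho\Big).$$
By Chebyshev's inequality, $\rho(u\ne0)\le M^{-2}$, so $\|u\|_1\le M^{-1}\|u\|_2$. By $(\mathbf A_H)$, the integral is therefore at most
$$C_H\|u\|_1^{1/2}\|u\|_2^{3/2}\le C_HM^{-1/2}\|u\|_2^2 .$$
The choice of $M$ gives $\langle\varphi^cD\rangle\ge\frac13\|u\|_2^2$.

Next, (2.4), (2.9) and (2.2) give $\langle\varphi^bD\rangle\ge c\langle\Gamma(u)\rangle-C\|u\|_2^2$. Hence, for $c_3$ large,
$$\langle(\varphi^b+c_3\varphi^c)D\rangle\ge cU^2,\qquad U^2:=\|u\|_2^2+\langle\Gamma(u)\rangle . \tag{2.10}$$

*The part below $K$.* We have $|\psi|\le K$ and $\psi u=K|u|$. By Lemma 2.1(ii),
$$\eta\,\psi\,\mathcal Du\ge K\big(|u|-\bar P|u|\big)-K\Lambda\eta\,\Gamma(u)^{1/2}.$$
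Integrate this using Lemma 2.2, and apply (2.1) to $\bar w$. With (2.4) we obtain
$$\langle\varphi^aD\rangle\ge cK^{2-p}\|\bar w\|_p^p-CKU . \tag{2.11}$$

Suppose first that $\|w\|_2\ge\varepsilon$, so that $K\le2M\|w\|_2$. Since $\|w\|_2\le\|\bar w\|_p+U$, either $U\ge\frac12\|w\|_2$ or $K^{2-p}\|\bar w\|_p^p\ge c\|w\|_2^2$. In both cases, Young's inequality turns (2.11) into
$$\langle\varphi^aD\rangle\ge c\|w\|_2^2-CU^2-C\varepsilon^2 . \tag{2.12}$$
If instead $\|w\|_2<\varepsilon$, then $K\le2M\varepsilon$, and (2.12) follows directly from (2.11).

*Conclusion.* Adding a large multiple of (2.10) to (2.12) produces a test with $\langle\varphi D\rangle\ge c\|w\|_2^2-C\varepsilon^2$. To this we add a small multiple of the test of Lemma 2.5 with $Y\equiv1$, and we rescale. All coefficients are constants in the sense of Section 1.3. The resulting test is $\varphi^K$. ∎

## 3. Tournament scheme

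### 3.1. Algorithm

We estimate expectations by the median of means. Given $n\ge S$ independent copies of a random variable $T$, form $S$ disjoint blocks of size $\lfloor n/S\rfloor$, and let $\widehat T$ be a median of the block averages. Chebyshev's and Hoeffding's inequalities give (see [11])
$$\mathbb P\Big(|\widehat T-\mathbb ET|>\sqrt{8S\operatorname{Var}(T)/n}\Big)\le e^{-S/8}. \tag{3.1}$$

**Definition 3.1 (Tournament).** Fix $\delta\in(0,\frac12]$. To each ordered pair $(f,f')$, attach a penalty process $N$ and a finite set of tests, in one of two ways.

(a) Use the penalty (2.5) and the single test of Proposition 2.6.

(b) Under $(\mathbf A_H)$, use the penalty of Proposition 2.7 and the tests $\varphi^K$ for $K=2^iMn^{-1/2}$, $0\le i\le\lceil\log_2(2B\sqrt n)\rceil$.

Let $n_T$ be the number of triples $(f,f',\varphi)$, and set $S:=\lceil8\log(n_T/\delta)\rceil$. For each triple and each episode, compute
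$$T(f,f',\varphi):=(1-\lambda)\sum_{k<\tau}\big(\eta^{-1}\varphi_k\,\delta_k(f)-N_k\big).$$
Return a minimizer $\hat f$ of
$$\operatorname{Score}(f):=\max_{f',\varphi}\widehat T(f,f',\varphi).$$
If $n<S$, return any candidate.

The procedure uses the data, the class, the densities $g^\pm$ and the constants in the assumptions. It does not estimate $b$, $\sigma$ or any density ratio between state laws.

### 3.2. Main result: error analysis

**Theorem 3.2.** *Let $\beta>0$ be arbitrary. Each of the following bounds holds with probability at least $1-\delta$.*

*(a) For every $p\ge2$ with $p>p_\star$, version (a) of the tournament satisfies*
$$\mathcal L(\hat f)\le C\min_{f\in\mathcal F}\|\bar e_f\|_p+C\Big(\frac{\log(|\mathcal F|/\delta)}{n}\Big)^{1/p}.$$

*(b) Under $(\mathbf A_H)$, version (b) satisfies*
$$\mathcal L(\hat f)\le C\min_{f\in\mathcal F}\|\bar e_f\|_2+C\Big(\frac{\log\big(|\mathcal F|\log(3n)/\delta\big)}{n}\Big)^{1/2}.$$

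*Discussion.* In the realizable case the first terms vanish. In (b), the exponent $p$ is auxiliary and affects only the constant.

The constants do not depend on $\eta$. They depend on the dimension and on the coefficients only through $L,B,K_\mu,t_0$ and $C_H$. The comparison is with the optimal policy for the given time step, so the bounds tend to zero as $n\to\infty$ for each fixed $\eta$ in the realizable case.

The proof uses $(\mathbf A_X)$ only through Lemma 2.1(i). The theorem therefore holds for any Markov decision process that satisfies this inequality and the remaining assumptions.

### 3.3. Proof of Theorem 3.2

Put $\mathsf p:=p$ in case (a) and $\mathsf p:=2$ in case (b). Let $f^\circ=(v^\circ,q^\circ)$ minimize $\|\bar e_f\|_{\mathsf p}$, and call the minimum $\mathcal E$. Since $\mathcal L\le C$ on $\mathcal F$, we may assume that $n\ge S$.

*Step 1: concentration.* Fix a triple $(f,f',\varphi)$. Write $\delta_k(f)=\eta\,e_f(X_k,A_k)+\xi_k$, where $\xi_k$ is centred given the history up to $(X_k,A_k)$. By $(\mathbf A_R)$ and $(\mathbf A_F)$, we have $|e_f|\le C$, and $\xi_k$ has conditional second moment at most $C\eta$.

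Since $\tau$ is independent of the chain, orthogonality of martingale increments gives
$$\mathbb E\Big(\sum_{k<\tau}\varphi_k\xi_k\Big)^2\le C\eta\sum_k\lambda^k\mathbb E\varphi_k^2\le C\langle\varphi^2\rangle .$$
By Lemma 2.2,
$$\mathbb E\Big(\eta\sum_{k<\tau}\big|\varphi_ke_f(X_k,A_k)-N_k\big|\Big)^2\le C\langle\varphi^2+N^2\rangle .$$
We have $N\le C$ and $\langle\varphi^2\rangle\le C\langle N\rangle$. Hence
$$\mathbb ET=\eta^{-1}\langle\varphi\,\delta(f)\rangle-\langle N\rangle,\qquad \operatorname{Var}(T)\le C\langle N\rangle .$$
By (3.1) and a union bound, with probability at least $1-\delta$ all triples satisfy
$$|\widehat T-\mathbb ET|\le\tfrac14\langle N\rangle+CS/n . \tag{3.2}$$
We work on this event.

*Step 2: the reference candidate has a small score.* Let $\varphi$ be a test attached to any pair, with penalty $N$. By Hölder's and Young's inequalities and the size bounds in Propositions 2.6 and 2.7,
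$$\eta^{-1}|\langle\varphi\,\delta(f^\circ)\rangle|\le\langle|\varphi|\,\bar e_{f^\circ}\rangle\le C\langle N\rangle^{1-1/\mathsf p}\,\mathcal E\le\tfrac14\langle N\rangle+C\mathcal E^{\mathsf p}. \tag{3.3}$$
Together with (3.2), this gives $\operatorname{Score}(f^\circ)\le C(\mathcal E^{\mathsf p}+S/n)$.

*Step 3: a small score forces a small penalty.* From now on $w,h,N,D$ refer to the pair $(\hat f,f^\circ)$. One of its tests satisfies
$$\langle\varphi D\rangle\ge2\langle N\rangle-C/n .$$
In case (a) this is (2.6). In case (b), take the smallest grid value $K\ge M\|w\|_2$, which exists because $|w|\le2B$. Then apply Proposition 2.7 with $\varepsilon=n^{-1/2}$.

Since $\delta_k(\hat f)=\eta D_k+\delta_k(f^\circ)$, inequalities (3.2) and (3.3) give
$$\operatorname{Score}(\hat f)\ge\tfrac12\langle N\rangle-C(\mathcal E^{\mathsf p}+S/n).$$
As $\operatorname{Score}(\hat f)\le\operatorname{Score}(f^\circ)$, we conclude that
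$$\langle N\rangle\le C(\mathcal E^{\mathsf p}+S/n). \tag{3.4}$$

*Step 4: from the penalty to the loss.* Telescoping (1.2) shows that, for every policy $\pi$,
$$v^\circ(x)-V^\pi(x)=\mathbb E_x^\pi\sum_k\gamma^k\eta\,(e_{f^\circ}-q^\circ)(X_k,A_k). \tag{3.5}$$
Since $q^\circ\le0$, with equality along $\pi_{f^\circ}$, it follows that $|V^*-v^\circ|\le\mathcal G\bar e_{f^\circ}$.

For $\hat\pi:=\pi_{\hat f}$ we have $-q^\circ(x,\hat\pi(x))=s(x,\hat\pi(x))\le K_\mu h(x)$. Applying (3.5) to $\hat\pi$ gives
$$\mathcal L(\hat f)\le2\int\mathcal G\bar e_{f^\circ}\,d\rho_0+\|\mathcal G\bar e_{f^\circ}\|_2+K_\mu\,\mathbb E^{\hat\pi}\sum_k\gamma^k\eta h_k+\|w\|_2 .$$
By Lemma 2.3 and Propositions 2.6 and 2.7, the right-hand side is at most $C(\mathcal E+\langle N\rangle^{1/\mathsf p})$. The theorem follows from (3.4) and the definition of $S$. ∎

### 3.4. Complexity analysis

By Theorem 3.2(a), accuracy $\varepsilon$ in the realizable case is reached with $O(\varepsilon^{-p}\log|\mathcal F|)$ episodes. For $\kappa=\beta$, equation (1.4) gives
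$$p_\star=1+\zeta+\sqrt{\zeta^2+2\zeta},\qquad \zeta:=\frac{L^2}{4\beta}.$$
We now show that no method has a better exponent.

**Definition 3.3.** A *hard pair at level $\varepsilon$* consists of two one-dimensional models with the following properties.

- Both have $\sigma=1$, $\mathcal A=\{0,1\}$, and the same smooth drift, initial law and behaviour policy.
- Both satisfy the first set of hypotheses and are realizable, with a common class $\mathcal F$ of two elements.
- For every rule that produces a policy $\hat\pi$ from $n$ episodes, $\mathbb P(J^*-J(\hat\pi)\ge\varepsilon)\ge\frac14$ in at least one of the two models.

**Theorem 3.4.** *In each statement below, the constants $c,n_0,B,K_\mu$ can be chosen independently of $\eta\in(0,1]$ and $n\ge n_0$.*

*(i) If $2<p<p_\star$, there is a hard pair at level $cn^{-1/p}$, with bounded drift. The same lower bound holds for $\|\hat v-V^*\|_2$, for any estimator $\hat v$.*

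*(ii) If $2<p<1+L^2/(2\beta)$, the pair in (i) can be chosen so that $\rho_0$ is the invariant law for action $0$ and satisfies a Poincaré inequality.*

*(iii) For all $\beta,\kappa,L$, there is a hard pair at level $cn^{-1/2}$ that satisfies $(\mathbf A_H)$.*

In (i) and (ii), $K_\mu$ depends on $p$. Theorem 3.2 holds for every $K_\mu$, so the two theorems identify $\max(2,p_\star)$ as the optimal exponent under the first set of hypotheses. We make no claim about the endpoint $p=p_\star$.

*Proof.* Put $\kappa':=\kappa$ in case (i) and $\kappa':=0$ in case (ii). In both cases $\kappa'/p+\ell(p)>\beta$.

*Step 1: the dynamics.* Set
$$\theta:=\frac{L}{p-1},\qquad m_0:=L+\frac\theta2-\frac\beta\theta .$$
Since $\kappa'\le\beta$, we have $\beta(p-1)/p<\ell(p)$, which gives $m_0>L/2$. A direct computation gives
$$\tfrac12(p\theta)^2-m_0p\theta=p(\beta-\ell(p))<\kappa' .$$
We can therefore choose $\theta_0>p\theta$ such that $\omega_0:=\frac12\theta_0^2-m_0\theta_0<\kappa'$.

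Let $b(x,a):=b_0(x)+La$, where $b_0$ is smooth, odd, nonincreasing and equal to $-m_0$ on $[1,\infty)$. The behaviour policy plays action $1$ with a fixed probability $\mu_1\in(0,\frac12]$ such that $\mu_1(e^{\theta_0L}-1)\le\kappa-\omega_0$.

In case (i), let $\rho_0$ be the standard Gaussian law. In case (ii), let $\rho_0\propto\exp(2\int_0^xb_0)\,dx$. This is the invariant law for action $0$. It is log-concave, so it satisfies a Poincaré inequality [2, Chapter 4]. In both cases $\rho_0$ is symmetric and integrates $\Psi(x):=e^{\theta_0x}$; in case (ii) this holds because $\omega_0<0$ means $\theta_0<2m_0$.

*Step 2: the data rarely reach a distant level.* The generator for action $a$ maps $\Psi$ to a function bounded above by $(\omega_0+\theta_0La)\Psi+C$. Hence
$$\bar P\Psi\le e^{\omega_0\eta}\big(1+\mu_1(e^{\theta_0L\eta}-1)\big)\Psi+C\eta\le\lambda^{-1}\Psi+C\eta .$$
So $\lambda^k(\Psi(X_k)+C')$ is a supermartingale for $C'$ large. For $z>0$, let $\varsigma$ be the first step at which $X_k\ge z$. Optional stopping gives
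$$\mathbb P(\varsigma<\tau)=\mathbb E\lambda^\varsigma\le C_1e^{-\theta_0z},\qquad C_1\ge1 .$$
Choose $z$ so that the right-hand side equals $1/(2n)$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The two models, labelled $\pm$, have rewards $R_k=\pm\eta\chi(X_k-z)$. Couple them through the same states, actions and lengths. The two data sets then coincide with probability at least $\frac12$.

*Step 3: realizability.* Since $b_0$ is nonincreasing, solutions driven by the same Brownian motion are nondecreasing and $1$-Lipschitz in the initial point. Changing the action from $0$ to $1$ increases the position at time $\eta$ by an amount in $[0,L\eta]$. Therefore
$$V_+:=\sum_k\gamma^k\eta\,P_1^k\chi(\cdot-z),\qquad V_-:=-\sum_k\gamma^k\eta\,P_0^k\chi(\cdot-z)$$
are bounded and $C$-Lipschitz. The first is nondecreasing and the second is nonincreasing. They solve the Bellman equations of the two models, with optimal actions $a_+=1$ and $a_-=0$.

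Put $q_\pm(\cdot,a):=\gamma\eta^{-1}(P_a-P_{a_\pm})V_\pm$. The coupling gives $|q_\pm|\le C$, and the Bellman equation then gives $|P_aV_\pm-V_\pm|\le C\eta$. The second-moment bound in $(\mathbf A_F)$ follows from the Lipschitz property. So $\mathcal F:=\{(V_+,q_+),(V_-,q_-)\}$ is admissible in both models.

*Step 4: the optimal policy reaches the level more often.* Under action $1$, started from $x\ge0$, the position at time $t$ is at least $(L-m_0)t+W_t$. Put
$$\bar c:=L-m_0+\theta=\frac\beta\theta+\frac\theta2,\qquad \bar t:=\frac{z+1}{\bar c}.$$
For $t\in[\bar t,\bar t+2]$, the position is at least $z+1$ on the event $\{W_t\ge\theta t\}$. This event has probability at least $c(1+t)^{-1/2}e^{-\theta^2t/2}$. The interval contains at least $1/\eta$ decision times. Since $\beta+\theta^2/2=\theta\bar c$ and $\theta_0>p\theta$, we obtain for $x\ge0$
$$V_+(x)\ge c(1+z)^{-1/2}e^{-\theta z}\ge c\,e^{-\theta_0z/p}\ge c\,n^{-1/p}.$$
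Thus $J_+^*\ge cn^{-1/p}$. On the other hand, $\gamma\le\lambda$ gives
$$-J_-^*\le J_+(\mu)\le\eta\sum_k\lambda^k\,\mathbb P(\varsigma\le k)\le C\,\mathbb E\lambda^\varsigma\le C/n .$$

For every policy, $J_+(\pi)+J_-(\pi)=0$. Its two regrets therefore add up to $J_+^*+J_-^*$, which is at least $cn^{-1/p}$ for $n\ge n_0$. When the data sets coincide, any rule returns the same policy in both models. This proves the bound on the regret.

For the bound on $\hat v$, note that $V_+-V_-\ge V_+$. Also $\rho([0,\infty))\ge c$, because $\mathbb P(X_k\ge0)\ge\frac12\mathbb P(W_{k\eta}\ge m_0k\eta)\ge c$ for $k\eta\le1$. Hence $\|V_+-V_-\|_2\ge cn^{-1/p}$, and the same argument applies.

*Step 5: proof of (iii).* Take $b(x,a)=-x$, a stationary start and the uniform behaviour policy. Then $(\mathbf A_H)$ holds by Proposition 1.1. For $\varepsilon\le\frac12$, let
$$R_k=\pm\varepsilon\eta(2A_k-1)+\tfrac12\sqrt\eta\,\xi_k,$$
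with $\xi_k$ independent standard Gaussian variables. The optimal values are constant and the optimal advantages lie in $\{0,-2\varepsilon\}$, so $(\mathbf A_F)$ holds. The two regrets of any policy add up to $2\varepsilon\eta/(1-\gamma)\ge2\varepsilon/\beta$.

The Kullback–Leibler divergence between the two laws of the data is $8n\varepsilon^2\eta/(1-\lambda)\le Cn\varepsilon^2$. For $\varepsilon=cn^{-1/2}$, Pinsker's inequality bounds their total variation distance by $\frac12$. We conclude as in Step 4. ∎

## Appendix

### A.1. Proofs of Lemmas 2.1, 2.2 and 2.3

#### A.1.1. Proof of Lemma 2.1

Fix $x,a,a'$. By Girsanov's theorem [8, Section 3.5] and uniqueness in law, the path law on $[0,\eta]$ for action $a$ has a density with respect to the path law for $a'$. This density is the stochastic exponential of $\int\vartheta(X_t,a,a')\cdot dW_t$.

Its $L^{\alpha/(\alpha-1)}$ norm is at most $e^{\ell(\alpha)\eta}$, because $|\vartheta|\le L$. Hölder's inequality gives
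$$|P_ay|^\alpha\le e^{\alpha\ell(\alpha)\eta}P_{a'}|y|^\alpha .$$
Averaging over $a'\sim\mu(\cdot|x)$, and then over $a$, proves (i).

By (i) with $\alpha=2$, the measure $\Pi(x,\cdot)$ has a density $H$ with respect to $\bar P(x,\cdot)$ whose second moment is at most $e^{L^2\eta}$. Thus $H-1$ is centred, with second moment at most $e^{L^2\eta}-1\le\Lambda^2\eta$. Now $(\Pi-\bar P)y(x)$ is the covariance of $H$ and $y$ under $\bar P(x,\cdot)$. The Cauchy–Schwarz inequality gives (ii).

For (iii), note that under any policy the conditional law of $X_k$ given the history up to $X_{k-1}$ is a mixture. Apply (i) to the last variable of $Y$. The resulting bound is a function of $X_0,\dots,X_{k-1}$, and we conclude by backward induction. ∎

#### A.1.2. Proof of Lemma 2.2

The first two relations follow by shifting the index of summation. For the third, the Cauchy–Schwarz inequality gives
$$\Big(\eta\sum_{k<\tau}Y_k\Big)^2\le\Big(\eta\sum_{k<\tau}\lambda^{(\tau-k)/2}\Big)\Big(\eta\sum_{k<\tau}\lambda^{-(\tau-k)/2}Y_k^2\Big).$$
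The first factor is at most $2/\kappa$. In the second, $\mathbb E[\lambda^{-(\tau-k)/2}\mathbf 1_{\tau>k}]=\lambda^k(1+\lambda^{-1/2})$, and $Y$ is independent of $\tau$. ∎

#### A.1.3. Proof of Lemma 2.3

By Lemma 2.1(iii) and (1.5),
$$\mathcal Gy\le\sum_k\eta\,e^{-\omega\eta k/p}\big(\lambda^k\bar P^ky^p\big)^{1/p}.$$
By Lemma 2.2, each function $(\lambda^k\bar P^ky^p)^{1/p}$ has $L^p(\rho)$ norm at most $\|y\|_p$. Hence $\|\mathcal Gy\|_2\le C\|y\|_p$. Hölder's inequality also gives $\mathcal Gy\le C(\eta\sum_k\lambda^k\bar P^ky^p)^{1/p}$. Integrating against $\rho_0$ and using Jensen's inequality gives $\int\mathcal Gy\,d\rho_0\le C\|y\|_p$.

Now assume $(\mathbf A_H)$. For $\alpha\ge4/3$, Jensen's inequality gives $(\bar P^{k_0}y)^{3\alpha/4}\le\bar P^{k_0}y^{3\alpha/4}$. So $\bar P^{k_0}$ maps $L^\alpha(\rho)$ to $L^{3\alpha/2}(\rho)$ with norm at most $C_H$.

Iterating, we find $k_1$ with $k_1\eta\le C$ such that $\bar P^{k_1}$ maps $L^{4/3}(\rho)$ to $L^{2p/3}(\rho)$ with norm at most $C$. The function $\tilde y:=(\bar P^{k_1}y^{3/2})^{2/3}$ then satisfies $\|\tilde y\|_p\le C\|y\|_2$.

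Apply Lemma 2.1(iii) with $\alpha=2$ to the terms $k<k_1$. For each remaining term, apply it with $\alpha=3/2$, conditionally, to the last $k_1$ steps. This gives
$$\mathcal Gy\le C\sum_{k<k_1}\eta\,(\bar P^ky^2)^{1/2}+C\,\mathcal G\tilde y .$$
Since $\lambda^k\ge c$ for $k<k_1$, the sum is bounded by $C\|y\|_2$ both in $L^1(\rho_0)$ and in $L^2(\rho)$. The first part of the lemma applies to $\tilde y$. ∎

### A.2. Proof of Proposition 1.1

The argument of Appendix A.1.1 compares $P_a$ and $P^0_\eta$ in both directions. After averaging over $a$ and iterating, we obtain, for $y\ge0$ and $\alpha>1$,
$$\bar P^ky\le e^{\ell(\alpha)\eta k}(P^0_{k\eta}y^\alpha)^{1/\alpha},\qquad P^0_{k\eta}y\le e^{\ell(\alpha)\eta k}(\bar P^ky^\alpha)^{1/\alpha}. \tag{A.1}$$

Choose $\alpha_0>1$ with $\ell(\alpha_0)\le\kappa/2$. The first inequality in (A.1), the bound $\rho_0\le c_0\nu$ and the invariance of $\nu$ give
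$$\|y\|_2^2\le(1-\lambda)\sum_k\lambda^{k/2}\Big(c_0\int y^{2\alpha_0}d\nu\Big)^{1/\alpha_0}\le C\|y\|^2_{L^{2\alpha_0}(\nu)} . \tag{A.2}$$

For $k\eta\le1$, the second inequality in (A.1), with $\alpha=10/9$, gives
$$\int y^{6/5}d\nu\le c_0\int P^0_{k\eta}y^{6/5}\,d\rho_0\le C\big(\mathbb E\,y_k^{4/3}\big)^{9/10}.$$
Raise this to the power $10/9$, multiply by $(1-\lambda)\lambda^k$, and sum over $k\eta\le1$. These weights add up to at least $1-e^{-\kappa}$. Hence
$$\|y\|_{L^{6/5}(\nu)}\le C\|y\|_{4/3}. \tag{A.3}$$

Finally, take $k_0:=\max\big(1,\lceil t(\tfrac{12}{11},\tfrac{20\alpha_0}{11})/\eta\rceil\big)$. By (A.1) with $\alpha=11/10$ and hypercontractivity,
$$\|\bar P^{k_0}y\|_{L^{2\alpha_0}(\nu)}\le C\big\|P^0_{k_0\eta}y^{11/10}\big\|_{L^{20\alpha_0/11}(\nu)}^{10/11}\le C\|y\|_{L^{6/5}(\nu)} .$$
Together with (A.2) and (A.3), this proves $(\mathbf A_H)$. ∎

## References

[1] Baird, L.C. (1994). Reinforcement learning in continuous time: advantage updating. *Proc. IEEE Int. Conf. Neural Networks.*

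[2] Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators.* Springer.

[3] Blanchet, J., Hao, L. and Xu, R. (2026). Frequency-uniform log-regret reinforcement learning for diffusions. arXiv:2610.36758.

[4] Briand, Ph., Delyon, B., Hu, Y., Pardoux, E. and Stoica, L. (2003). $L^p$ solutions of backward stochastic differential equations. *Stochastic Process. Appl.* **108** 109–129.

[5] Foster, D.J., Krishnamurthy, A., Simchi-Levi, D. and Xu, Y. (2021). Offline reinforcement learning: fundamental barriers for value function approximation. arXiv:2111.10919.

[6] Gobet, E. and Turkedjiev, P. (2016). Approximation of backward stochastic differential equations using Malliavin weights and least-squares regression. *Bernoulli* **22** 530–562.

[7] Gross, L. (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.* **97** 1061–1083.

[8] Karatzas, I. and Shreve, S.E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

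[9] Jia, Y. and Zhou, X.Y. (2023). q-Learning in continuous time. *J. Mach. Learn. Res.* **24**.

[10] Jia, Z., Rakhlin, A., Sekhari, A. and Wei, C.-Y. (2024). Offline reinforcement learning: role of state aggregation and trajectory data. arXiv:2403.17091.

[11] Lugosi, G. and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: a survey. *Found. Comput. Math.* **19** 1145–1190.

[12] Mou, W. (2025). Statistical guarantees for continuous-time policy evaluation: blessing of ellipticity and new tradeoffs. arXiv:2502.04297.

[13] Mou, W. (2026). Continuous-time reinforcement learning: ellipticity enables model-free value function approximation. arXiv:2602.06930.

[14] Mou, W. and Zhu, Y. (2024). On Bellman equations for continuous-time policy evaluation I: discretization and approximation. arXiv:2407.05966.

[15] Munos, R. (2007). Performance bounds in $L_p$-norm for approximate value iteration. *SIAM J. Control Optim.* **46** 541–561.

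[16] Stampacchia, G. (1965). Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus. *Ann. Inst. Fourier* **15** 189–257.

[17] Tallec, C., Blier, L. and Ollivier, Y. (2019). Making deep Q-learning methods robust to time discretization. *Proc. ICML.*

[18] van der Laan, L., Syrgkanis, V. and Kallus, N. (2026). Model selection for off-policy evaluation via Bellman tournaments. arXiv:2610.35748.

[19] Xie, T. and Jiang, N. (2020). Batch value-function approximation with only realizability. arXiv:2008.04990.

[20] Yao, C., Zhang, Y.P., Yang, L. and Zhu, Y. (2026). A model-free continuous-time RL algorithm from discrete-time off-policy data with end-to-end guarantees. arXiv:2610.28915.

[21] Zanette, A. and Wainwright, M.J. (2022). Bellman residual orthogonalization for offline reinforcement learning. *Adv. Neural Inf. Process. Syst.* **35**.
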